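\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\Miss}{\mathit{Miss}}
\newcommand{\re}[1]{\xrightarrow{\,#1\,}}

\title{On the Cost of Disambiguating B\"uchi Automata and the Conflict Trees of Muller Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
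\maketitle

\begin{abstract}
We study how many states are needed to make a nondeterministic B\"uchi automaton unambiguous. For an automaton with $n$ states, the known constructions use $2^{O(n\log n)}$ states, whereas the known lower bound, inherited from finite words, is of order $2^n$. We show that the constructions are optimal up to the constant in the exponent: there are $n$-state automata over three letters for which every equivalent unambiguous B\"uchi automaton has at least $(n/4)^{n/3}$ states. More generally, allowing $k$ accepting runs per word still requires $(n/4)^{n/(3k)}$ states. The proof starts from the argument by which Casares reads a graph colouring off the rejecting cycles of a deterministic Rabin automaton. By arranging rejecting sets of a Muller condition in a binary tree, we obtain a form of this argument that applies to automata of bounded ambiguity, with B\"uchi, parity or Rabin acceptance.
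\end{abstract}

\section{Introduction}

\subparagraph*{Unambiguous automata.}
An automaton is \emph{unambiguous} if no word has two accepting runs. Over infinite words this is a useful compromise between determinism and nondeterminism. Unambiguous B\"uchi automata recognise all $\omega$-regular languages~\cite{Arn83}, which deterministic B\"uchi automata do not. Like deterministic automata, they allow Markov chains to be model checked in polynomial time~\cite{BKKMW23}.

Complementation, determinisation and disambiguation of an $n$-state B\"uchi automaton can all be carried out with $2^{O(n\log n)}$ states, and K\"ahler and Wilke~\cite{KW08} derive the three constructions from a common idea. For the first two operations this order of growth has long been known to be necessary~\cite{Mic88,Lod99}, and much finer bounds are available~\cite{Yan08,Sch09,CZ09}. For disambiguation the order of growth has remained open. The upper bound $4(3n)^n$ of~\cite{KW08} was improved to $O(n(0.76n)^n)$ by Karmarkar, Joglekar and Chakraborty~\cite{KJC13}. To the best of our knowledge, the best lower bound is still of order $2^n$, and it already holds for finite words~\cite{Leu98,KJC13}.

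There are reasons to hope for a construction with $2^{O(n)}$ states. L\"oding and Pirogov~\cite{LP18} showed that $3^n$ states suffice to bring the number of accepting runs per word down to $n$. Moreover, the usual tool for bounding unambiguous automata from below, the rank of the matrix that pairs prefixes with suffixes~\cite{Sch78}, cannot give more than $2^n$, since this matrix has at most $2^n$ distinct rows.

We prove that no such construction exists. There is an $n$-state B\"uchi automaton over three letters such that every equivalent B\"uchi automaton with at most $k$ accepting runs per word has at least
\[
(n/4)^{n/(3k)}
\]
states (Theorem~\ref{thm:main}). The cost of disambiguation is therefore $2^{\Theta(n\log n)}$, and it remains so if any fixed number of accepting runs is allowed (Corollary~\ref{cor:cost}). Parity or Rabin acceptance does not help, provided the number of priorities or pairs is counted (Proposition~\ref{prop:edges}).

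\subparagraph*{From colourings to conflict trees.}
Our starting point is an idea of Casares~\cite{Cas22}. Consider a Muller language, in which membership depends only on the set of letters that occur infinitely often. Say that two rejecting sets of letters are in conflict if their union is accepting. In a Rabin automaton, two rejecting cycles through one state combine into a rejecting cycle. In a deterministic automaton, conflicting sets must therefore be read at different states, so the states give a proper colouring of the graph of conflicts. Casares used this to prove that minimising transition-based Rabin automata is NP-hard and to separate chromatic from general memory in games.

The argument fails for nondeterministic automata, because a rejecting cycle on a word of the language is harmless when another run accepts that word. In fact an unambiguous automaton can have fewer states than the chromatic number (Remark~\ref{rem:tight}). We show that the argument survives, at the price of a constant factor in the exponent, when the rejecting sets are the branches of a binary tree in which any two siblings create a conflict. We call this a \emph{conflict tree}. Our central result is that a conflict tree of depth $D$ forces $2^{D/(3k)}$ states on every automaton with at most $k$ accepting runs per word (Theorem~\ref{thm:tree}).

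The proof has three steps. First, we attach a word to each node so that the loops of a state describe a subtree of the conflict tree. Second, if there are few states, we find a branch such that every state able to loop on it can also loop on most of the siblings along it. Third, we take accepting runs that detect different conflicts and interleave their inputs. Each run waits in rejecting loops while the conflicts of the others are read, so all of them accept the same word.

It remains to find a small automaton with a deep conflict tree. For the language of sequences of edges whose recurring edges contain a directed cycle, such a tree is given by the comparisons of a sorting algorithm. The factor $n\log n$ in our bound is the number of these comparisons.

\subparagraph*{Related work.}
The closest result is in~\cite{KJC13}, where a lower bound $\Omega((n-1)!)$ is proved for \emph{strongly} unambiguous automata. These must remain unambiguous when all states are made initial (see also~\cite{CM03}). Even deterministic automata need not have this property, and the bound does not transfer to ordinary unambiguity.

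The language we use is a form of the one introduced by Michel~\cite{Mic88} for complementation and used by L\"oding~\cite{Lod99} for determinisation. The colouring argument of~\cite{Cas22} was developed further by Casares, Colcombet and Lehtinen~\cite{CCL22} to separate deterministic from good-for-games Rabin automata. Our other ingredients are classical: idempotent powers in finite monoids, Kraft's inequality, and a greedy choice of a vertex of small in-degree, reminiscent of Yannakakis' protocol for unambiguous communication~\cite{Yan91}.

\paragraph*{Organisation of this paper.}
Section~\ref{sec:defs} contains the definitions, recalls the colouring argument and introduces conflict trees. Section~\ref{sec:lower} proves the lower bound for an arbitrary conflict tree. Section~\ref{sec:cost} builds a deep conflict tree and deduces the bounds on disambiguation.

\section{Automata and conflicts}\label{sec:defs}

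We fix our terminology in Section~\ref{sec:automata}. In Section~\ref{sec:conflicts} we recall how conflicts bound the size of deterministic automata, and we define the structure that will replace the graph of conflicts.

\subsection{Automata over infinite words}\label{sec:automata}

\subsubsection*{General notations}
We write $[1,n]$ for $\{1,\dots,n\}$ and $\varepsilon$ for the empty word. Logarithms are in base $2$. The set of letters occurring infinitely often in an infinite word $w$ is $\Inf(w)$. Binary relations are composed from left to right, and a relation $R$ is \emph{idempotent} if $RR=R$.

\subsubsection*{Automata}
An \emph{automaton} over a finite alphabet $\Sigma$ has a finite set of states $Q$, a set of initial states, a set of transitions $\Delta\subseteq Q\times\Sigma\times Q$ and an acceptance condition. A \emph{path} is a sequence of consecutive transitions. We write $p\re{y}q$ if some path from $p$ to $q$ is labelled by the finite word $y$. A \emph{loop at $q$} is a non-empty path from $q$ to $q$. A state is \emph{reachable} if some path leads to it from an initial state. A \emph{run} is an infinite path that starts in an initial state.

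A word is accepted if it labels an accepting run, and two automata are \emph{equivalent} if they accept the same words. An automaton is \emph{$k$-ambiguous} if every word labels at most $k$ accepting runs, and \emph{unambiguous} if it is $1$-ambiguous. It is \emph{deterministic} if it has one initial state and exactly one transition for each source state and letter.

\subsubsection*{Acceptance conditions}
A run is accepting if the set $Z$ of transitions that it takes infinitely often is accepting, in one of the following senses.
\begin{description}
\item[B\"uchi.] Some transitions are declared accepting, and $Z$ must contain one of them.
\item[Rabin.] Pairs $(G_1,B_1),\dots,(G_r,B_r)$ of sets of transitions are given, and for some $i$ the set $Z$ must meet $G_i$ and be disjoint from $B_i$.
\end{description}
A B\"uchi condition is a Rabin condition with one pair, and a parity condition is a Rabin condition with one pair for each even priority. A \emph{state-based} B\"uchi automaton is one whose accepting transitions are those entering a given set of states. Lower bounds in our model therefore apply to state-based automata too.

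A loop is \emph{accepting} if its set of transitions is accepting, and \emph{rejecting} otherwise. A \emph{Muller condition} over $\Sigma$ is a family $\F$ of subsets of $\Sigma$. It defines the language $L_\F=\{w\in\Sigma^\omega : \Inf(w)\in\F\}$.

\begin{lemma}\label{lem:loops}
In a Rabin automaton recognising $L_\F$, the following hold.
\begin{enumerate}
\item A loop at a reachable state is rejecting if its set of letters is not in $\F$.
\item A concatenation of rejecting loops at the same state is rejecting.
\end{enumerate}
\end{lemma}
\begin{proof}
If the loop in the first item were accepting, reaching it and repeating it forever would give an accepting run on a word outside $L_\F$. For the second item, if a union of sets meets $G_i$ and avoids $B_i$, then so does one of these sets.
\end{proof}

\subsection{Conflict graphs and conflict trees}\label{sec:conflicts}

The \emph{conflict graph} of $\F$ has as vertices the non-empty sets $S\subseteq\Sigma$ with $S\notin\F$. Two of them are adjacent if their union is in $\F$. The next lemma is the colouring argument of Casares. We include it for comparison with Theorem~\ref{thm:tree}.

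\begin{lemma}[\cite{Cas22,CCL22}]\label{lem:colouring}
The number of states of a deterministic Rabin automaton recognising $L_\F$ is at least the chromatic number of the conflict graph of $\F$.
\end{lemma}
\begin{proof}
For a vertex $S$, let $z$ be a word whose set of letters is $S$. The run on $z^\omega$ contains a loop labelled by a power of $z$. Colour $S$ by the state at which this loop starts. If adjacent vertices had the same colour, the concatenation of their loops would be rejecting by Lemma~\ref{lem:loops}. Reaching this concatenation and repeating it would give the only run on a word of $L_\F$, a contradiction.
\end{proof}

The \emph{nodes} of the complete binary tree of depth $D$ are the words of length at most $D$ over $\{0,1\}$. The root is $\varepsilon$ and the \emph{leaves} are the words of length $D$. For a leaf $x=x_1\cdots x_D$ and a \emph{level} $t\in[1,D]$, we put
\[
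x^t=x_1\cdots x_{t-1}(1-x_t).
\]
Thus $x^t$ is the sibling of the ancestor of $x$ at depth $t$.

\begin{definition}\label{def:tree}
Let $D\geq1$, and let $\ell$ assign a letter of $\Sigma$ to each node other than the root. For a node $v$, let $S_v$ be the set of letters $\ell(v')$ with $v'$ a non-empty prefix of $v$. We call $\ell$ a \emph{conflict tree of depth $D$} for $\F$ if:
\begin{enumerate}
\item[(T1)] $S_v\notin\F$ for every node $v\neq\varepsilon$;
\item[(T2)] $S_x\cup S_{x^t}\in\F$ for every leaf $x$ and every level $t$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:bits}
Let $\Sigma=[1,D]\times\{0,1\}$, and let $\F$ consist of the sets that contain both $(i,0)$ and $(i,1)$ for some $i$. Labelling the node $v_1\cdots v_i$ by $(i,v_i)$ gives a conflict tree of depth $D$. The $2^D$ sets $S_x$ form a clique of the conflict graph, so a deterministic Rabin automaton for $L_\F$ needs $2^D$ states.
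\end{example}

\section{Deep conflict trees require many states}\label{sec:lower}

In this section we prove Theorem~\ref{thm:tree}. Section~\ref{sec:carry} associates a subtree with each state, Section~\ref{sec:count} selects a leaf by counting, and Section~\ref{sec:runs} uses this leaf to build many accepting runs on one word.

We fix a conflict tree $\ell$ of depth $D$ for a Muller condition $\F$, an integer $k\geq1$, and a B\"uchi automaton $\B$ recognising $L_\F$. Its set of states is $Q$, and all of them are reachable. No assumption on the ambiguity of $\B$ is made until Theorem~\ref{thm:tree}.

\subsection{The subtree carried by a state}\label{sec:carry}

For a finite word $y$, let $R(y)=\{(p,q) : p\re{y}q\}$, so that $R(yy')=R(y)R(y')$. The relations on $Q$ form a finite monoid. Hence there is $m\geq1$ such that the $m$-th power of every relation is idempotent. We define a word $u_v$ for each node $v$ by
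\[
u_\varepsilon=\varepsilon,\qquad
u_{vc}=\big(u_v\,\ell(vc)\,u_v\big)^m\quad\text{for } c\in\{0,1\},
\]
and we write $R_v=R(u_v)$. The set of letters of $u_v$ is $S_v$. Every $R_v$ is idempotent. Since $u_{vc}$ begins and ends with $u_v$, we also have
\begin{equation}\label{eq:absorb}
R_vR_{vc}=R_{vc}=R_{vc}R_v.
\end{equation}

\begin{definition}
A state $q$ \emph{carries} a node $v$ if $(q,q)\in R_{v'}$ for every prefix $v'$ of $v$, including $v$ itself.
\end{definition}

The nodes carried by a state include the root and are closed under prefixes. The next lemma shows that a path labelled $u_v$ can be rerouted through a state carrying $v$, if we read $u_v$ twice.

\begin{lemma}\label{lem:reroute}
If $(p,q)\in R_v$, there is a state $r$ carrying $v$ such that $(p,r)\in R_v$ and $(r,q)\in R_v$.
\end{lemma}
\begin{proof}
We use induction on the length of $v$. For the root, $p=q$ and we take $r=p$. Assume the statement for $v$, and let $(p,q)\in R_{vc}$.

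By idempotence $(p,q)\in R_{vc}^{|Q|+2}$. Two of the $|Q|+1$ intermediate states of such a factorisation coincide. So there is a state $s$ such that $(p,s)$, $(s,s)$ and $(s,q)$ all belong to $R_{vc}$.

By~\eqref{eq:absorb}, $R_{vc}=R_{vc}R_vR_{vc}$. We can therefore choose $s_1,s_2$ with
\[
(s,s_1)\in R_{vc},\qquad (s_1,s_2)\in R_v,\qquad (s_2,s)\in R_{vc}.
\]
The induction hypothesis gives a state $r$ carrying $v$ with $(s_1,r),(r,s_2)\in R_v$. By~\eqref{eq:absorb} again, $(s,r)$ and $(r,s)$ belong to $R_{vc}$. Composing through $s$, we find that $(p,r)$, $(r,r)$ and $(r,q)$ belong to $R_{vc}$. In particular $r$ carries $vc$.
\end{proof}

We call a loop at $q$ \emph{idle} if it is a concatenation of loops at $q$, each labelled by some $u_v$ with $v\neq\varepsilon$. By (T1) and Lemma~\ref{lem:loops}, an idle loop contains no accepting transition.

If $q$ carries a leaf $x$, the set of levels that it \emph{misses} along $x$ is
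\[
\Miss_x(q)=\{t\in[1,D] : q \text{ does not carry } x^t\}.
\]
The following remark is immediate from the definitions.

\begin{remark}\label{rem:idle}
If $q$ carries $x$ and $t\notin\Miss_x(q)$, then every word of $\{u_x,u_{x^t}\}^+$ labels an idle loop at $q$.
\end{remark}

Next, we show that the conflict between $x$ and $x^t$ is detected by a run that uses only two distinguished states, both carrying $x$.

\begin{lemma}\label{lem:lasso}
For every leaf $x$ and level $t$, there are states $q_t,p_t$ carrying $x$ and words $\alpha_t,\beta_t\in\{u_x,u_{x^t}\}^+$ such that:
\begin{enumerate}
\item $u_x$ labels a path from an initial state to $q_t$;
\item $\alpha_t$ labels a path from $q_t$ to $p_t$;
\item $\beta_t$ labels an accepting loop at $p_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z=u_xu_{x^t}$. By (T2), the word $z^\omega$ has an accepting run. Hence there are an initial state $s_0$, a state $s$ and integers $a,b\geq1$ such that $s_0\re{z^a}s$ and $z^b$ labels an accepting loop at $s$.

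Both of these paths begin by reading $u_x$. Applying Lemma~\ref{lem:reroute} to these two initial segments gives states $q_t,p_t$ carrying $x$ with
\[
s_0\re{u_x}q_t\re{z^a}s
\qquad\text{and}\qquad
s\re{u_x}p_t\re{z^b}s.
\]
Take $\alpha_t=z^au_x$ and $\beta_t=z^bz^bu_x$. The loop on $\beta_t$ goes from $p_t$ to $s$, follows the original accepting loop at $s$, and returns to $p_t$.
\end{proof}

\subsection{A leaf along which every state misses few levels}\label{sec:count}

In Lemma~\ref{lem:colouring}, a state could serve only one set of a clique. Here a state may carry many leaves, but it then has to carry many siblings along most of their branches.

\begin{lemma}\label{lem:count}
Let $\mu>0$. If $|Q|<2^\mu$, there is a leaf $x$ such that $|\Miss_x(q)|<\mu$ for every state $q$ carrying $x$.
\end{lemma}
\begin{proof}
Fix a state $q$ and descend from the root at random. At each node, move to a uniformly chosen child carried by $q$, and stop if there is none. Let $x$ be a leaf carried by $q$. At level $t$ of its branch there is one available child if $t\in\Miss_x(q)$, and there are two otherwise. So the descent ends in $x$ with probability $2^{|\Miss_x(q)|-D}$.

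These probabilities sum to at most $1$. Hence $q$ carries at most $2^{D-\mu}$ leaves $x$ with $|\Miss_x(q)|\geq\mu$. Summing over $q$, we exclude at most $|Q|\,2^{D-\mu}<2^D$ leaves.
\end{proof}

\subsection{Interleaving accepting runs}\label{sec:runs}

We need $k+1$ levels whose runs do not disturb one another. They are provided by a greedy argument.

\begin{lemma}\label{lem:greedy}
For $t\in[1,D]$, let $X_t,Y_t\subseteq[1,D]$ be sets of size at most $M$, where $3kM<D$. Then there are levels $t_0,\dots,t_k$, not necessarily distinct, such that
\[
t_i\notin X_{t_j}\ \text{ for } i<j,
\qquad\qquad
t_i\notin Y_{t_j}\ \text{ for } i\neq j.
\]
\end{lemma}
\begin{proof}
We choose the levels in the order $t_k,t_{k-1},\dots,t_0$, starting from $J_k=[1,D]$. Suppose that $J_j$ is non-empty. There are at most $M|J_j|$ pairs $(s,t)\in J_j\times J_j$ with $t\in Y_s$. So some $t_j\in J_j$ belongs to $Y_s$ for at most $M$ elements $s\in J_j$. If $j>0$, let
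\[
J_{j-1}=J_j\setminus\big(X_{t_j}\cup Y_{t_j}\cup\{s\in J_j : t_j\in Y_s\}\big).
\]
Each step removes at most $3M$ elements, so $|J_0|\geq D-3kM>0$ and all choices can be made. For $i<j$ we have $t_i\in J_{j-1}$, which gives $t_i\notin X_{t_j}$, $t_i\notin Y_{t_j}$ and $t_j\notin Y_{t_i}$.
\end{proof}

\begin{proposition}\label{prop:runs}
Suppose that $|Q|<2^{D/(3k)}$. Then there are a word $w$ and accepting runs $\rho_0,\dots,\rho_k$ of $\B$ on $w$ with the following property. For every $j$, there is an interval of positions of $w$ over which $\rho_j$ follows an accepting loop, while every $\rho_i$ with $i\neq j$ follows an idle loop.
\end{proposition}
\begin{proof}
Let $x$ be the leaf given by Lemma~\ref{lem:count} for $\mu=D/(3k)$. For each level $t$, take $q_t,p_t,\alpha_t,\beta_t$ from Lemma~\ref{lem:lasso} and put
\[
X_t=\Miss_x(q_t),\qquad Y_t=\Miss_x(p_t).
\]
The largest size $M$ of these sets satisfies $3kM<D$. Let $t_0,\dots,t_k$ be given by Lemma~\ref{lem:greedy}, and consider the word
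\[
w=u_x\;\alpha_{t_0}\alpha_{t_1}\cdots\alpha_{t_k}\;\big(\beta_{t_0}\beta_{t_1}\cdots\beta_{t_k}\big)^\omega.
\]
The run $\rho_j$ reads the successive blocks of $w$ as follows.
\begin{itemize}
\item On $u_x$, it goes from an initial state to $q_{t_j}$.
\item On the blocks $\alpha_{t_i}$ with $i<j$, it follows idle loops at $q_{t_j}$. These exist by Remark~\ref{rem:idle}, as $t_i\notin X_{t_j}$.
\item On the block $\alpha_{t_j}$, it goes from $q_{t_j}$ to $p_{t_j}$.
\item On the blocks $\alpha_{t_i}$ with $i>j$, and on the blocks $\beta_{t_i}$ with $i\neq j$, it follows idle loops at $p_{t_j}$. These exist by Remark~\ref{rem:idle}, as $t_i\notin Y_{t_j}$.
\item On the block $\beta_{t_j}$ of each period, it follows the accepting loop at $p_{t_j}$.
\end{itemize}
Blocks are identified here by their index $i$, so it does not matter whether some levels coincide. Each $\rho_j$ is accepting, and the block $\beta_{t_j}$ of the first period is the required interval.
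\end{proof}

\begin{theorem}\label{thm:tree}
Let $\F$ be a Muller condition with a conflict tree of depth $D$, and let $k\geq1$.
\begin{enumerate}
\item Every $k$-ambiguous B\"uchi automaton recognising $L_\F$ has at least $2^{D/(3k)}$ states.
\item Every $k$-ambiguous Rabin automaton recognising $L_\F$, with $N$ states and $r$ pairs, satisfies $N(r+1)\geq2^{D/(3k)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first item, remove the unreachable states and suppose that fewer than $2^{D/(3k)}$ remain. The $k+1$ runs of Proposition~\ref{prop:runs} are pairwise distinct, because an idle loop contains no accepting transition. So the automaton is not $k$-ambiguous.

For the second item, let $\R$ be the Rabin automaton, with pairs $(G_h,B_h)$ for $h\in[1,r]$, and suppose that $N(r+1)<2^{D/(3k)}$. We form the usual equivalent B\"uchi automaton $\B$ from $r+1$ copies of $\R$. Copy $0$ contains the initial states and all transitions, and each of its transitions may also lead to the corresponding state of any other copy. Copy $h\geq1$ keeps only the transitions outside $B_h$, and those in $G_h$ are accepting. Finally, we remove the unreachable states. Forgetting the copy projects accepting runs of $\B$ to accepting runs of $\R$, and accepting loops to accepting loops.

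Apply Proposition~\ref{prop:runs} to $\B$ and project the $k+1$ runs to $\R$. Let $i\neq j$ and consider the interval associated with $j$. There, the projection of $\rho_j$ is an accepting loop. The projection of $\rho_i$ is a concatenation of loops at one reachable state, each labelled by some $u_v$ with $v\neq\varepsilon$. By (T1) and both items of Lemma~\ref{lem:loops}, it is a rejecting loop. Thus the projections are $k+1$ distinct accepting runs of $\R$ on the same word, a contradiction.
\end{proof}

\begin{remark}\label{rem:tight}
Example~\ref{ex:bits} shows that Theorem~\ref{thm:tree} is optimal up to the constant in the exponent, and that this constant cannot be $1$.

Given a word, call a set $A\subseteq[1,D]$ \emph{active} if, for some $i\in A$, both $(i,0)$ and $(i,1)$ occur infinitely often. A deterministic B\"uchi automaton $\D_A$ with $2^{|A|}$ states checks this: it stores the last bit read for each $i\in A$, and a transition is accepting when it changes a stored bit. Splitting $[1,D]$ into $k$ blocks gives a $k$-ambiguous automaton with at most $k\,2^{\lceil D/k\rceil}$ states.

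Now let $D=3d$, and split $[1,D]$ into blocks $A_0,A_1,A_2$ of size $d$, indexed modulo $3$. A word is in the language if and only if one of four mutually exclusive cases holds: either all blocks are active, or, for one of the three indices $h$, the block $A_h$ is active and $A_{h+1}$ is not. The first case is checked deterministically with $3\cdot2^d$ states, by cycling through all valuations of each block and waiting at each valuation for a letter that contradicts it. Each other case is checked unambiguously with two copies of $\D_{A_h}\times\D_{A_{h+1}}$, by guessing the last accepting transition of $\D_{A_{h+1}}$, or that there is none. The disjoint union is unambiguous and has $O(2^{2D/3})$ states, whereas the conflict graph has a clique of size $2^D$.
\end{remark}

\section{The cost of disambiguation}\label{sec:cost}

We now apply Theorem~\ref{thm:tree}. In Section~\ref{sec:sorting} we give an $n$-state automaton whose language has a conflict tree of depth about $n\log n$. In Section~\ref{sec:three} we reduce its alphabet to three letters.

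\subsection{Sorting yields a deep conflict tree}\label{sec:sorting}

For $n\geq2$, let $\Sigma_n=\{(i,j)\in[1,n]^2 : i\neq j\}$. We regard its subsets as directed graphs on $[1,n]$. Let $\F_n$ be the family of those that contain a directed cycle, and write $L_n=L_{\F_n}$.

\begin{lemma}\label{lem:An}
The language $L_n$ is recognised by a B\"uchi automaton $\A_n$ with $n$ states.
\end{lemma}
\begin{proof}
The states are $1,\dots,n$, all initial. On the letter $(i,j)$, every state has a non-accepting transition to itself, and there is an accepting transition from $i$ to $j$.

The accepting transitions of an accepting run on $w$ trace an infinite walk, which eventually uses only edges of $\Inf(w)$. So $\Inf(w)$ contains a cycle. Conversely, if $\Inf(w)$ contains a cycle, a run can start on it and follow it forever, waiting at each vertex until the next edge is read.
\end{proof}

\begin{lemma}\label{lem:sorting}
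The condition $\F_n$ has a conflict tree of depth
\[
D_n=\sum_{i=2}^n\lfloor\log i\rfloor\ \geq\ n\log(n/4).
\]
\end{lemma}
\begin{proof}
We follow sorting by binary insertion~\cite{Knu98}, discarding some outcomes so that all branches have the same length. The tree is built in stages $i=2,\dots,n$, and stage $i$ adds $\lfloor\log i\rfloor$ levels.

A node at which stage $i$ begins comes with a linear order on $[1,i-1]$. This order has $i$ gaps in which $i$ could be inserted, counting the two ends. Take the first $2^{\lfloor\log i\rfloor}$ gaps as candidates. At a node with more than one candidate, let $j$ be the element that separates the first half of the candidates from the second half. One child is labelled $(i,j)$ and keeps the first half. The other is labelled $(j,i)$ and keeps the second half. When a single candidate remains, insert $i$ there and begin the next stage.

Each leaf $x$ thus comes with a linear order on $[1,n]$, and all edges of $S_x$ point forward in this order. Hence $S_x$ and its subsets are acyclic, which proves (T1). Siblings are labelled by opposite edges, so $S_x\cup S_{x^t}$ contains a cycle of length two, which proves (T2).

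To estimate the depth, write $\log n=h+\theta$ with $h$ an integer and $0\leq\theta<1$. Then
\[
D_n=\sum_{j=1}^{h}(n-2^j+1)\ \geq\ nh-2^{h+1}=n\big(\log n-\theta-2^{1-\theta}\big).
\]
The function $\theta+2^{1-\theta}$ is convex and equals $2$ at both $0$ and $1$. So $D_n\geq n(\log n-2)$.
\end{proof}

Theorem~\ref{thm:tree} and Lemma~\ref{lem:sorting} give the following bounds.

\begin{proposition}\label{prop:edges}
Let $n\geq2$ and $k\geq1$. Every $k$-ambiguous B\"uchi automaton recognising $L_n$ has at least $(n/4)^{n/(3k)}$ states. Every $k$-ambiguous Rabin automaton recognising $L_n$, with $N$ states and $r$ pairs, satisfies $N(r+1)\geq(n/4)^{n/(3k)}$.
\end{proposition}

\subsection{Three letters suffice}\label{sec:three}

A map $\varphi\colon\Gamma\to\Sigma^+$ extends letter by letter to a map $\Gamma^\omega\to\Sigma^\omega$.

\begin{lemma}\label{lem:morphism}
If $L\subseteq\Sigma^\omega$ is recognised by a $k$-ambiguous B\"uchi automaton, then $\varphi^{-1}(L)$ is recognised by a $k$-ambiguous B\"uchi automaton with the same number of states.
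\end{lemma}
\begin{proof}
Keep the states and the initial states. Put a transition $(p,\gamma,q)$ whenever $p\re{\varphi(\gamma)}q$, and make it accepting if some such path contains an accepting transition. Cutting an accepting run on $\varphi(w)$ into blocks gives an accepting run on $w$.

Conversely, fix for each new transition a path that witnesses it, chosen to contain an accepting transition when possible. Substituting these paths maps the accepting runs on $w$ injectively to accepting runs on $\varphi(w)$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\geq2$, there is a B\"uchi automaton $\C_n$ with $n$ states over three letters such that, for every $k\geq1$, every equivalent $k$-ambiguous B\"uchi automaton has at least $(n/4)^{n/(3k)}$ states. The language of $\C_n$ is also recognised by a state-based B\"uchi automaton with $n+1$ states.
\end{theorem}
\begin{proof}
The states of $\C_n$ are $1,\dots,n$, all initial, and its letters are $a,b,c$. The letter $a$ acts as the cyclic permutation $(1\,2\,\cdots\,n)$ and $b$ acts as the transposition $(1\,2)$. On $c$, every state has a transition to itself, and there is one further transition from $1$ to $2$. This last transition is the only accepting one.

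The actions of $a$ and $b$ generate the symmetric group. For $(i,j)\in\Sigma_n$, choose a word $g\in\{a,b\}^*$ whose permutation sends $i$ to $1$ and $j$ to $2$, and a word $g'\in\{a,b\}^*$ acting as its inverse. Put $\varphi(i,j)=g\,c\,g'$. The paths of $\C_n$ labelled $\varphi(i,j)$ are one rejecting loop at each state, and one path from $i$ to $j$ that uses the accepting transition. They match the transitions of $\A_n$ on $(i,j)$.

Hence the inverse image under $\varphi$ of the language of $\C_n$ is $L_n$. The lower bound follows from Lemma~\ref{lem:morphism} and Proposition~\ref{prop:edges}.

For the last claim, add a state with the same outgoing transitions as state $2$, redirect the accepting transition to it, and make it the only accepting state.
\end{proof}

For the upper bound we use the following result. It extends to transition-based automata with the same order of growth, since these can be made state-based by doubling their states.

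\begin{proposition}[\cite{KW08,KJC13}]\label{prop:upper}
Every state-based B\"uchi automaton with $n$ states has an equivalent unambiguous state-based B\"uchi automaton with $2^{O(n\log n)}$ states.
\end{proposition}

\begin{corollary}\label{cor:cost}
For every fixed $k\geq1$, and in particular for $k=1$, translating $n$-state B\"uchi automata into $k$-ambiguous B\"uchi automata requires $2^{\Theta(n\log n)}$ states in the worst case. This holds for state-based and for transition-based acceptance, already over three letters. Moreover, no translation with $2^{O(n)}$ states can guarantee $o(\log n)$ accepting runs per word.
\end{corollary}
\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. The lower bound of Theorem~\ref{thm:main} is $2^{n(\log n-2)/(3k)}$. This is $2^{\Omega(n\log n)}$ for fixed $k$, and $2^{\omega(n)}$ for $k=o(\log n)$.
\end{proof}

\section{Conclusions and open questions}

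Up to the constant in the exponent, disambiguating a B\"uchi automaton costs as much as complementing or determinising it. The languages $L_n$ that witness this have a single residual, so the cost comes entirely from the way loops combine. Conflict trees give a general means of measuring this cost for Muller languages.

We have not determined the constant. For unambiguous automata, the worst case lies between $n^{(1/3-o(1))n}$ and the bound $n^{(1+o(1))n}$ of~\cite{KJC13}. By Remark~\ref{rem:tight}, a better analysis of arbitrary conflict trees cannot close this gap. It would take either a language with more structure or a better construction.

A second question is how much ambiguity must be allowed before $2^{O(n)}$ states suffice. Corollary~\ref{cor:cost} shows that $o(\log n)$ accepting runs per word are too few, while $n$ are enough by~\cite{LP18}. Is a logarithmic number enough?

\end{document}
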